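\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem*{ThA}{Theorem A}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OK}{\mathcal{O}_{\K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of a linear independence theorem\\ for values of $G$-functions}
\author{Claude}
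\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(z)=\sum A_kz^k$ be a non-polynomial $G$-function with coefficients in a
number field $\K$. Let $\beta$ be a rational number which is not a negative
integer, and let $\alpha\in\K^*$ lie in the disc of convergence. Fischler and
Rivoal ($\beta=0$) and Lepetit (general $\beta$) proved that the numbers
$\sum_k A_k\alpha^{k+n}/(k+\beta+n)^s$, with $n\ge1$ and $0\le s\le S$, span a
$\K$-vector space whose dimension lies between a multiple of $\log S$ and a
multiple of $S$. We give a short proof, which uses no saddle point method, no
criterion of Nesterenko type and no Shidlovskii lemma. They are replaced by the
fact that a decreasing sequence of nonzero finite-dimensional vector spaces has a
nonzero intersection. The proof gives a much smaller explicit constant, and it
extends to points outside the disc of convergence.
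\end{abstract}

\section{Introduction}

We view $\Qbar$ as a subfield of $\C$. The house $\|x\|$ of an algebraic number $x$
is the largest modulus of its conjugates, and $\den(x_1,\dots,x_m)$ is the least
positive integer whose products with $x_1,\dots,x_m$ are algebraic integers.
Following Siegel \cite{Siegel}, a series $\sum a_kz^k\in\Qbar[[z]]$ is called a
\emph{$G$-function} if it satisfies a nonzero linear differential equation over
$\Qbar(z)$, and if $\|a_n\|$ and $\den(a_0,\dots,a_n)$ grow at most geometrically.
As in the earlier work on our subject, we use the structure theorem for their
differential equations (see \cite[p.~719]{Andre} and \cite{DGS}).

\begin{ThA}[Andr\'e, Chudnovsky, Katz]
Let $L$ be a nonzero operator over $\Qbar(z)$, of least possible order $\mu$,
annihilating a given nonzero $G$-function. Then $L$ is Fuchsian and all its
exponents are rational. At infinity it has a basis of solutions
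$(g_1(1/z),\dots,g_\mu(1/z))\,z^J$, where the $g_i$ are $G$-functions and
$J\in\mathcal M_\mu(\Q)$ has rational eigenvalues.
\end{ThA}

Let $\K$ be a number field, and let $F(z)=\sum_{k\ge0}A_kz^k\in\K[[z]]$ be a
$G$-function with radius of convergence $R$. Fix $\beta\in\Q\setminus\Z_{<0}$ and put
\[
F_{\beta,n}^{[s]}(z)=\sum_{k=0}^\infty\frac{A_k}{(k+\beta+n)^s}z^{k+n},\qquad
\Phi_{\alpha,\beta,S}=\Span_\K\big(F_{\beta,n}^{[s]}(\alpha),\ n\ge1,\ 0\le s\le S\big).
\]
Let $L\in\Qbar[z,\dd/\dd z]$ be an operator of minimal order $\mu$ for $F$. Write
$\ell=\delta-\omega$, where $\delta$ is the degree of $L$ in $z$ and $\omega$ is the
order of vanishing at $0$ of its leading coefficient. Let $f_1,\dots,f_\mu$ be the
exponents of $L$ at infinity, the exponent $f$ corresponding to the behaviour
$z^{-f}$. We set
\[
\ell_0(\beta)=\max\big(\{\ell\}\cup(\{f_1-\beta,\dots,f_\mu-\beta\}\cap\N)\big),
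\qquad D=\den(f_1-\beta,\dots,f_\mu-\beta).
\]

\begin{Th}\label{th:main}
Suppose that $F$ is not a polynomial, and let $\alpha\in\K$ satisfy $0<|\alpha|<R$.
Then, as $S\to+\infty$,
\[
\frac{1+o(1)}{[\K:\Q]\,C(F,\beta)}\log S\le\dim_\K\Phi_{\alpha,\beta,S}
\le\ell_0(\beta)S+\mu,\qquad\text{with}\quad C(F,\beta)=D+\log2.
\]
\end{Th}

With some constant $C(F,\beta)$ independent of $\alpha$, this is the main theorem of
Lepetit \cite[Theorem~1]{Lepetit}. The case $\beta=0$ is due to Fischler and Rivoal
\cite{FR1}, and that of the polylogarithms to Rivoal \cite{Rivoal} and Marcovecchio
\cite{Marcovecchio}. The explicit constant of \cite[Theorem~2]{Lepetit} is at least
$\log(2e)+3(\mu+1)\den(f_1,\dots,f_\mu,\beta)$, which exceeds $D+\log 2$. So
Theorem~\ref{th:main} contains that statement too. For the polylogarithms, a better
lower bound of order $\sqrt{S/\log S}$ is now known by work of Fischler
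\cite{Fischler}, extended to periodic coefficients by Mistiaen \cite{Mistiaen}; these
papers do not treat a general $F$.

To our knowledge there are two proofs for general $F$. Both start from a series which
is a small linear form in the numbers under study, and in both the longest part shows
that such forms do not degenerate. In \cite{FR1,Lepetit}, the asymptotic behaviour of
the series is found by singularity analysis and the saddle point method, and a
generalization of Nesterenko's criterion is applied. In \cite{FR2}, which deals with
$\beta=0$, independent forms are produced by a generalization of Shidlovskii's lemma.

We keep the same series and remove this part of the work. We multiply its summand by
a bounded number of powers of the summation index. The resulting sums span a space
$V_n$ which is nonzero and \emph{decreases} with $n$
(Proposition~\ref{prop:nested}). Hence one fixed nonzero number is a combination of
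the small forms for every $n$, and Cramer's rule concludes. Apart from Theorem~A and
the Prime Number Theorem, only elementary facts are used.

Since the series now has to be bounded only from above, the condition $|\alpha|<R$ is
easy to remove.

\begin{Th}\label{th:outside}
Suppose that $F$ is not a polynomial and extends holomorphically to an open set
$\Omega$ which is star-shaped at $0$. Then the $F_{\beta,n}^{[s]}$ extend to $\Omega$,
and the inequalities of Theorem~\ref{th:main} hold for every
$\alpha\in\K^*\cap\Omega$.
\end{Th}

For $\beta=0$ and $\alpha$ not a singularity of $L$, this is proved in \cite{FR2},
with an unspecified constant. The case of other rational $\beta$ is raised as an open
question in the introduction of \cite{Lepetit}.

Several ingredients are borrowed. The auxiliary series and its partial fraction
estimates come from \cite{Nikishin,BR,Rivoal,FR1,Lepetit}. The relations of
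Lemma~\ref{lem:relations} are those obtained by integration by parts in
\cite{FR1,Lepetit}, and we use them to remove poles as in the reduction algorithms
of symbolic summation. Combining Theorem~A with variation of constants is an idea of
\cite{FR1}. We apply it to the differential equation at infinity instead of the
recurrence, in the spirit of Kedlaya's denominator estimates \cite{Kedlaya}, and this
gives the improved constant. The final determinant argument is a variant of Siegel's
criterion. The closest precedent we know for Proposition~\ref{prop:nested} is
\cite[Corollary~2]{FR1}, where a lower bound on linear forms is traded for
holonomicity and non-vanishing; its proof still goes through asymptotic expansions and
Nesterenko's criterion.

Section~\ref{sec:main} proves Theorem~\ref{th:main}, except for one arithmetic
statement which is proved in Section~\ref{sec:size}. Section~\ref{sec:outside} proves
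Theorem~\ref{th:outside}, and Section~\ref{sec:examples} gives examples.

\section{Proof of the main result}\label{sec:main}

We write $F_j^{[s]}$ for $F_{\beta,j}^{[s]}$ and $\ell_0$ for $\ell_0(\beta)$, and we
put $\theta=z\,\dd/\dd z$ and $(x)_m=x(x+1)\cdots(x+m-1)$. The integer $S\ge1$ is
fixed until the very end of the proof. The phrase ``$n$ large'' and the constants
implied by $\ll$ may depend on everything except $n$.

\subsection{Relations between the $F_j^{[s]}(\alpha)$}

Since $F\in\K[[z]]$, it has a minimal operator whose coefficients are coprime
elements of $\K[z]$. Any other choice of $L$ is a polynomial multiple of this one,
with the same order and exponents and with an $\ell$ at least as large. So we may
assume that $L\in\K[z,\dd/\dd z]$.

Write $\Lop=z^{\mu-\omega}L=\sum_{m=0}^\mu p_m(z)z^m(\dd/\dd z)^m$. Fuchs's conditions
at $0$ and $\infty$ say that the $p_m$ are polynomials of degree at most
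$\ell=\deg p_\mu$. As $z^m(\dd/\dd z)^m=(\theta-m+1)_m$, collecting the powers of $z$
gives
\begin{equation}\label{eq:L}
\Lop=\sum_{i=0}^\ell z^iQ_i(\theta+i),\qquad Q_i\in\K[X],\quad\deg Q_i\le\mu=\deg Q_\ell.
\end{equation}
Applying $\Lop$ to $z^{-f}$ shows that the roots of $Q_\ell$ are
$\ell-f_1,\dots,\ell-f_\mu$. The equation $\Lop F=0$ reads
$\sum_iQ_i(k)A_{k-i}=0$ for all $k$, where $A_k=0$ if $k<0$.

Let $\E\subset\K(X)$ be the space of rational functions whose poles are among the
points $-\beta-j$ ($j\ge1$) and have order at most $S$. None of these points is a
non-negative integer. For $\varphi\in\E$ we put
\[
\Lambda(\varphi)=\sum_{k=0}^\infty\varphi(k)A_k\alpha^k,\qquad
(\nabla\varphi)(X)=\sum_{i=0}^\ell\alpha^iQ_i(X+i)\,\varphi(X+i).
\]
Thus $F_j^{[s]}(\alpha)=\alpha^j\Lambda\big((X+\beta+j)^{-s}\big)$. Clearly
$\nabla\varphi\in\E$ and $\deg\nabla\varphi\le\deg\varphi+\mu$, where the degree of a
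fraction is that of its numerator minus that of its denominator. We say that $\varphi$
has \emph{level} $(j,s)$ if its leftmost pole is $-\beta-j$ and has order $s$.
Polynomials have level $(0,0)$. Levels are ordered lexicographically, so that each
level has only finitely many predecessors.

\begin{lem}\label{lem:relations}
\textbf{a)} We have $\Lambda(\nabla\psi)=0$ for all $\psi\in\E$.

\textbf{b)} Let $j>\ell_0$, and let $\varphi,\psi\in\E$ have levels $(j,s)$ and
$(j-\ell,s)$. Then, for some $\kappa\in\K$, the level of $\varphi-\kappa\nabla\psi$ is
smaller than $(j,s)$.
\end{lem}

\begin{proof}
\textbf{a)} Shifting the index gives
$\Lambda(\nabla\psi)=\sum_k\psi(k)\alpha^k\sum_iQ_i(k)A_{k-i}=0$.

\textbf{b)} In $\nabla\psi$ there is no pole to the left of $-\beta-j$, and only the
term $i=\ell$ can have a pole at $-\beta-j$. Moreover $Q_\ell(\ell-\beta-j)\ne0$,
since otherwise $j$ would be one of the $f_m-\beta$, and so $j\le\ell_0$. Hence
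$\nabla\psi$ has level $(j,s)$, and we choose $\kappa$ to cancel the leading polar
coefficient of $\varphi$ at $-\beta-j$.
\end{proof}

Let $\Psi=\{\Lambda(\varphi):\varphi\in\E,\ \deg\varphi<\mu\}$ and $N=\dim_\K\Psi$. By
partial fractions, $\Psi$ is spanned by $\Phi_{\alpha,\beta,S}$ and the $\mu$ numbers
$\Lambda(X^m)$, $0\le m<\mu$. Apply Lemma~\ref{lem:relations} repeatedly with
$\psi=(X+\beta+j-\ell)^{-s}$, for which $\deg\nabla\psi<\mu$. This removes all poles
$-\beta-j$ with $j>\ell_0$, without changing $\Lambda(\varphi)$ and keeping
$\deg\varphi<\mu$. The fractions that remain form a space of dimension $\ell_0S+\mu$.
Therefore
\begin{equation}\label{eq:upper}
N-\mu\le\dim_\K\Phi_{\alpha,\beta,S}\le N\le\ell_0S+\mu,
\end{equation}
which proves the upper bound in Theorem~\ref{th:main}.

We now fix a $\K$-basis of $\Psi$; the word ``coordinates'' refers to this basis. The
next statement is proved in Section~\ref{sec:size}.

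\begin{prop}\label{prop:size}
There are constants $B\ge1$ and $c\in\N$, depending only on $F,\alpha,\beta$, with the
following property. Put $\Delta_n=\lcm(1,\dots,Dn+c)$. For $n$ large there is a
positive integer $q_n\le B^n$ such that, for $1\le j\le n$ and $1\le s\le S$, every
coordinate $y$ of $F_j^{[s]}(\alpha)$ satisfies
\[
\|y\|\le B^n\qquad\text{and}\qquad q_n\Delta_n^{s+\mu}y\in\OK.
\]
\end{prop}

\subsection{Study of the auxiliary series}

Let $r$ be an integer with $1\le r<S$, and let $M=\mu+\ell(S+1)$. For $0\le i\le M$ we
consider
\[
T_{n,i}=\Lambda(X^i\varphi_n),\qquad\text{where}\quad
\varphi_n(X)=n!^{S-r}\,\frac{X(X-1)\cdots(X-rn+1)}{(X+\beta+1)_{n+1}^S}.
\]
The series used in \cite{FR1,Lepetit} is $T_{n,0}$. Since $\deg\varphi_n=rn-(n+1)S$
decreases to $-\infty$, all the $T_{n,i}$ lie in $\Psi$ for $n$ large. The following
proposition is the key step.

\begin{prop}\label{prop:nested}
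There is a nonzero $\xi\in\Psi$ which belongs to
$V_n=\Span_\K(T_{n,0},\dots,T_{n,M})$ for all large $n$.
\end{prop}

\begin{proof}
Consider the vector space
\[
\E_n=\big\{\varphi\in\E:\ \varphi(0)=\dots=\varphi(rn-1)=0,\
\deg\varphi\le M+\deg\varphi_n\big\}.
\]
The number of poles is not restricted, so $\E_{n+1}\subset\E_n$. As $\Psi$ has finite
dimension, it is enough to show that $\Lambda(\E_n)=V_n$ and $\Lambda(\E_n)\ne\{0\}$
for $n$ large.

\emph{Step 1: $\Lambda(\E_n)=V_n$.} We assume $n\ge\ell_0$. The elements of $\E_n$
with no pole to the left of $-\beta-n-1$ are exactly the $P\varphi_n$, where
$P\in\K[X]$ and $\deg P\le M$. Their images form $V_n$. Suppose now that
$\varphi\in\E_n$ has level $(j,s)$ with $j\ge n+2$. The fraction
\[
\psi=\frac{X(X-1)\cdots(X-rn-\ell+1)}{(X+\beta+1)_{j-\ell-1}^S\,(X+\beta+j-\ell)^s}
\]
has level $(j-\ell,s)$. It vanishes at $0,\dots,rn+\ell-1$, so $\nabla\psi$ vanishes at
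$0,\dots,rn-1$. Moreover
\[
\deg\nabla\psi\le\mu+rn+\ell-(n+1-\ell)S=M+\deg\varphi_n .
\]
Hence $\nabla\psi\in\E_n$. By Lemma~\ref{lem:relations}, we can lower the level of
$\varphi$ inside $\E_n$ without changing $\Lambda(\varphi)$. After finitely many such
operations we reach the first case.

\emph{Step 2: $\Lambda(\E_n)\ne\{0\}$.} We assume $n\ge|\beta|$. The function
$g(t)=\sum_k\varphi_n(k)A_k\alpha^kt^k$ is holomorphic in a neighbourhood of $[0,1]$.
It is not identically zero, because $\varphi_n(k)\ne0$ for $k\ge rn$ and $F$ is not a
polynomial. For every $j\ge n+2$ we have $\varphi_n/(X+\beta+j)\in\E_n$ and
\begin{equation}\label{eq:moments}
\Lambda\Big(\frac{\varphi_n}{X+\beta+j}\Big)=\int_0^1g(t)\,t^{\beta+j-1}\,\dd t .
\end{equation}
These are the moments of the nonzero continuous function $t^{\beta+n+1}g(t)$ on
$[0,1]$. By the Weierstrass approximation theorem, they do not all vanish.
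\end{proof}

It remains to give two routine upper bounds. Let $d_n=\lcm(1,\dots,n)$.

\begin{lem}\label{lem:estimates}
Let $0\le i\le M$. For $n$ large:

\textbf{a)} We have $|T_{n,i}|\ll(2^Sr^{r-S})^n$.

\textbf{b)} We have $X^i\varphi_n=\sum_{j=1}^{n+1}\sum_{s=1}^Sc_{j,s}(X+\beta+j)^{-s}$,
where
\[
\den(\beta)^{2(r+1)n}d_n^{S-s}c_{j,s}\in\Z\qquad\text{and}\qquad
\sum_{j,s}|c_{j,s}|\le2^{S(n+1)}\big(e(r+2)\big)^{(r+1)n}.
\]
\end{lem}

\begin{proof}
\textbf{a)} Only the integers $k\ge rn$ contribute to $T_{n,i}$. For them
$k+\beta+1\ge k/2\ge1$, so that
\[
0\le\varphi_n(k)\le n^{(S-r)n}k^{rn}(2/k)^{Sn}=2^{Sn}(n/k)^{(S-r)n}\le(2^Sr^{r-S})^n.
\]
We conclude because $\sum_kk^i|A_k\alpha^k|$ converges.

\textbf{b)} The fraction $X^i\varphi_n$ is the product of the $S$ fractions
\[
\frac{n!\,P_t(X)}{(X+\beta+1)_{n+1}}
=\sum_{j=1}^{n+1}(-1)^{j-1}\binom n{j-1}\frac{P_t(-\beta-j)}{X+\beta+j},
\qquad0\le t<S,
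\]
where $P_t=\binom{X-tn}n$ for $t<r$, $P_r=X^i$, and $P_t=1$ for $t>r$. For $t\le r$ and
$n$ large,
\[
\den(\beta)^{2n}P_t(-\beta-j)\in\Z,\qquad
|P_t(-\beta-j)|\le\frac{((r+2)n)^n}{n!}\le\big(e(r+2)\big)^n.
\]
Indeed, for the binomial coefficients, integrality at a prime $p\nmid\den(\beta)$
holds because $\beta\in\Z_p$, and at a prime $p\mid\den(\beta)$ because
$v_p(n!)\le n$.

Expand the product, and apply the identity
\[
\frac1{(X+\beta+j)(X+\beta+j')}
=\frac1{j'-j}\Big(\frac1{X+\beta+j}-\frac1{X+\beta+j'}\Big)\qquad(j\ne j')
\]
until each term has a single pole. Each application replaces a term by two terms with
one linear factor fewer, and divides by an integer of absolute value between $1$ and
$n$. So a product of $S$ simple fractions becomes a sum of at most $2^S$ terms
$m^{-1}(X+\beta+j)^{-s}$, where $m$ is an integer dividing $d_n^{S-s}$. Since
$\sum_j\binom n{j-1}=2^n$, both assertions follow.
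\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{subsec:end}

Let $S$ be large and $r=\lfloor S/(\log S)^2\rfloor$. In this subsection, the constants
implied by $O(\cdot)$ depend only on $F,\alpha,\beta$. Put
\[
\nu_n=\den(1/\alpha)^{n+1}\den(\beta)^{2(r+1)n}\,q_{n+1}\,\Delta_{n+1}^{S+\mu},\qquad
\tau_{n,i}=\nu_nT_{n,i}=\nu_n\sum_{j,s}c_{j,s}\,\alpha^{-j}F_j^{[s]}(\alpha).
\]
As $d_n$ divides $\Delta_{n+1}$, Proposition~\ref{prop:size} and
Lemma~\ref{lem:estimates} show that the coordinates of $\tau_{n,i}$ lie in $\OK$. By
the Prime Number Theorem, $\log\nu_n\le(DS+O(r))n$ for $n$ large. The same two
statements then show that, for $n$ large, these coordinates have house at most $b^n$
and $|\tau_{n,i}|\le a^n$, where $b>1$ and
\begin{equation}\label{eq:ab}
\log b=(D+\log2)S+O(r\log r),\qquad\log a=-(S-r)\log r+O(S).
\end{equation}

Choose a basis of $V_n$ among the $\tau_{n,i}$. It has at most $N$ elements. Choose a
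nonzero maximal minor $\Theta$ of the matrix of their coordinates. This is an element
of $\OK$ with house at most $N!\,b^{nN}$. Its norm is a nonzero integer, so
\[
|\Theta|\ge\big(N!\,b^{nN}\big)^{1-[\K:\Q]}.
\]
Now expand the number $\xi$ of Proposition~\ref{prop:nested} in this basis of $V_n$.
The coordinates of $\xi$ in $\Psi$ do not depend on $n$. By Cramer's rule, the
coefficients of the expansion are therefore $\ll b^{nN}/|\Theta|$, whence
\[
0<|\xi|\ll\big(a\,b^{N[\K:\Q]}\big)^n .
\]
Letting $n\to\infty$ gives $N[\K:\Q]\log b\ge-\log a$. Finally, as $S\to\infty$, we
have $r\log r=o(S)$ and $\log r\sim\log S$. Thus \eqref{eq:ab} yields
\[
N\ge\frac{1+o(1)}{[\K:\Q](D+\log2)}\log S,
\]
and Theorem~\ref{th:main} follows from \eqref{eq:upper}.\qed

\section{Size and denominators of the coordinates}\label{sec:size}

We prove Proposition~\ref{prop:size}. The coordinates are gathered into one generating
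series, which satisfies an inhomogeneous equation that we solve at infinity.

We say that a finite family of Laurent series $\sum_ka_kz^{-k}\in\Qbar((1/z))$ has
\emph{rate} $B\ge1$ if, for $n$ large, all its coefficients $a_k$ with $k\le n$ have
house at most $B^n$ and admit a common denominator at most $B^n$. A finite family of
$G$-functions of $1/z$, multiplied by integer powers of $z$, has a finite rate. If two
families have rates $B$ and $B'$, then any finite family of sums of products, with one
factor from each, has rate $2BB'$.

\subsection{The homogeneous system}

Let $\chi=p_\mu$ be the coefficient of $\theta^\mu$ in $\Lop$, and let $\mathcal A$ be
the companion matrix of $\Lop/\chi$ with respect to $\theta$. In Theorem~A we may
assume that $J$ is in Jordan form, after a constant change of basis. Applying
$1,\theta,\dots,\theta^{\mu-1}$ to the basis of solutions gives a fundamental matrix
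$Hz^J$. The entries of $H$ are $G$-functions of $1/z$, and
\begin{equation}\label{eq:H}
\theta H+HJ=\mathcal AH .
\end{equation}
An eigenvector of $J$ with eigenvalue $\gamma$ gives a nonzero solution in
$z^\gamma\Qbar[[1/z]]$. So $\gamma$ is congruent modulo $\Z$ to some $-f_m$, and
\begin{equation}\label{eq:gamma}
D(\beta+\gamma)\in\Z .
\end{equation}

Up to a power of $z$, $\det H$ is the Wronskian of $L$. As $L$ is Fuchsian with
rational exponents, the logarithmic derivative of the Wronskian is a rational function
which vanishes at infinity and has simple poles with rational residues. Hence
$1/\det H$ is a monomial times a product of binomial series $(1-\zeta/z)^{\rho}$, with
$\zeta\in\Qbar$ and $\rho\in\Q$, and these are $G$-functions of $1/z$. It follows that
the entries of $H$ and of $H^{-1}/\chi$ have a finite rate $B_0$, which depends only
on $F$.

\subsection{The generating series}

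We take scalars in $\Qbar[\eps]/(\eps^S)$ and put $x=\eps-\beta$. Let
$\lambda:\Psi\to\K$ run through the coordinate forms. The maps $\lambda$, $\Lambda$ and
$\nabla$ act coefficientwise on polynomials in $\eps$. For $j\ge1$, put
\[
\psi_j=\frac1{X+j-x}=\sum_{s=1}^S\frac{\eps^{s-1}}{(X+\beta+j)^s},\qquad
u_j=\alpha^j\lambda(\Lambda(\psi_j))=\sum_{s=1}^S\lambda\big(F_j^{[s]}(\alpha)\big)\eps^{s-1}.
\]
We have
\[
\nabla\psi_j=\sum_{i=0}^\ell\alpha^iQ_i(x-j)\,\psi_{j+i}+P(X,x-j),\qquad
P(X,Y)=\sum_{i=0}^\ell\alpha^i\,\frac{Q_i(X+i)-Q_i(Y)}{X+i-Y}.
\]
Here $P$ is a polynomial of degree less than $\mu$, so that
$p(Y)=-\lambda(\Lambda(P(\cdot,Y)))$ is a well-defined element of $\K[Y]$. By
Lemma~\ref{lem:relations}~\textbf{a)},
\[
\sum_{i=0}^\ell Q_i(x-j)\,u_{j+i}=\alpha^jp(x-j)\qquad(j\ge1).
\]
Let $U=\sum_{j\ge1}u_jz^{-j}$, and let $\Lop_x$ be the operator \eqref{eq:L} with
$\theta$ replaced by $\theta+x$. For $j\ge1$, the left-hand side above is the
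coefficient of $z^{-j}$ in $\Lop_xU$. Thus
\begin{equation}\label{eq:U}
\Lop_xU=W,\qquad W=\sum_{j\ge1}\alpha^jp(x-j)z^{-j}+(\text{a polynomial in }z).
\end{equation}
Whatever $S$ and the basis of $\Psi$ may be, the family formed by the coefficients of
the powers of $\eps$ in $W$, for all $\lambda$, has rate $2\max(\den(\alpha),\|\alpha\|)$.

\subsection{Conclusion of the proof of Proposition \ref{prop:size}}

Let $\mathbf u={}^t\big(U,(\theta+x)U,\dots,(\theta+x)^{\mu-1}U\big)$. Equation
\eqref{eq:U} means that $(\theta+x)\mathbf u=\mathcal A\mathbf u+{}^t(0,\dots,0,W/\chi)$.
By \eqref{eq:H}, the vector of Laurent series $v=H^{-1}\mathbf u$ satisfies
\[
(\theta+x-J)\,v=w,\qquad\text{where}\quad w=H^{-1}\cdot{}^t(0,\dots,0,W/\chi).
\]
The coefficients of the powers of $\eps$ in the entries of $w$, for all $\lambda$, form
a family of rate $B_1=4B_0\max(\den(\alpha),\|\alpha\|)$. For $n$ large, let
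$q'_n\le B_1^n$ be the corresponding common denominator.

Write $v=\sum v_kz^{-k}$ and $w=\sum w_kz^{-k}$, so that $(\eps-k-\beta-J)v_k=w_k$.
Choose $k_0\in\Z$ and $c\in\N$ such that $k_0+\beta+\gamma\ge1$ and
$D(\beta+\gamma)\le c$ for all eigenvalues $\gamma$ of $J$. For $k\ge k_0$ we get
\[
v_k=-\sum_{t=0}^{S-1}\eps^t\,(k+\beta+J)^{-t-1}w_k .
\]
The nonzero entries of $(k+\beta+J)^{-t-1}$ have the form
$\binom{-t-1}m(k+\beta+\gamma)^{-t-1-m}$ with $0\le m<\mu$. They are bounded
independently of $k$. For $k_0\le k\le n$, they become integers when multiplied by
$\Delta_n^{t+\mu}$, because $D(k+\beta+\gamma)$ is then an integer between $1$ and
$Dn+c$, by \eqref{eq:gamma}. Only finitely many $v_k$ with $k<k_0$ are nonzero, and
they do not depend on $n$.

Hence there is a positive integer $\kappa$, independent of $n$, with the following
property for $n$ large. For all $k\le n$, the coefficient of $\eps^{s-1}$ in any entry
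of $v_k$ has house at most $\kappa B_1^n$, and its product with
$\kappa q'_n\Delta_n^{s+\mu}$ is an algebraic integer.

Finally, $U$ is the first entry of $Hv$, and $H$ is a matrix of power series in $1/z$,
free of $\eps$ and of rate $B_0$. For $j\le n$, the coefficient $u_j$ therefore involves
only the $v_k$ with $k\le n$, and only coefficients of $H$ whose index is at most $n$
plus a constant. Let $q_n$ be $\kappa q'_n$ times the least common denominator of
these coefficients of $H$. Since $\lambda(F_j^{[s]}(\alpha))$ is the coefficient of
$\eps^{s-1}$ in $u_j$, Proposition~\ref{prop:size} holds with $B=2B_0B_1$.\qed

\section{Outside the disc of convergence}\label{sec:outside}

We prove Theorem~\ref{th:outside}. If $h(z)=\sum h_kz^k$ extends holomorphically to
$\Omega$, so does $\sum h_kz^k/(k+\beta+j)$ for every $j\ge1$. Indeed, once finitely
many initial terms have been removed from $h$, this series equals
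$\int_0^1h(tz)t^{\beta+j-1}\dd t$. By partial fractions, the series
$\Lambda_z(\varphi)=\sum\varphi(k)A_kz^k$ extends to $\Omega$ for each $\varphi\in\E$.
We define $\Lambda(\varphi)$ to be its value at $\alpha$.

The convergence of the series at $\alpha$ was used in only three places. In
Lemma~\ref{lem:relations}~\textbf{a)}, the identity
$\sum_iz^i\Lambda_z\big(Q_i(X+i)\psi(X+i)\big)=0$ holds near $0$, hence on $\Omega$. In
Step~2 of Proposition~\ref{prop:nested}, the function $g(t)=\Lambda_{\alpha t}(\varphi_n)$
is still nonzero and holomorphic near $[0,1]$, and it still satisfies
\eqref{eq:moments}. It remains to replace Lemma~\ref{lem:estimates}~\textbf{a)}. As in
\cite{FR2}, we use an integral representation.

Let $n>|\beta|$ and write $t=t_1\cdots t_S$. For $z\in\Omega$ we have
\[
\Lambda_z(X^i\varphi_n)=\frac1{n!^r}\int_{[0,1]^S}(zt)^{rn}\,(\theta^iF)^{(rn)}(zt)
\prod_{m=1}^St_m^\beta(1-t_m)^n\,\dd t_m .
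\]
Indeed, both sides are holomorphic on $\Omega$, and they agree near $0$ because
$\int_0^1y^{k+\beta}(1-y)^n\dd y=n!/(k+\beta+1)_{n+1}$ for $k\ge rn$. Choose $\eta>0$
such that the closed $\eta$-neighbourhood of the segment $[0,\alpha]$ lies in $\Omega$.
On this segment, Cauchy's inequalities give
$|(\theta^iF)^{(rn)}|\ll(rn)!\,\eta^{-rn}$. Since $(rn)!\le r^{rn}n!^r$, we obtain for
$n$ large
\[
|T_{n,i}|\ll\Big(\frac{r|\alpha|}\eta\Big)^{rn}\Big(\frac{n!}{(rn+\beta+1)_{n+1}}\Big)^S
\le\Big((|\alpha|/\eta)^r\,2^Sr^{r-S}\Big)^n .
\]
The extra factor $(|\alpha|/\eta)^r$ is absorbed by the term $O(S)$ in \eqref{eq:ab}.
The argument of Subsection~\ref{subsec:end} therefore applies unchanged.\qed

\section{Examples}\label{sec:examples}

To compute $C(F,\beta)$ one needs only the exponents of $L$ at infinity. The table
compares our constant with the values found in \cite[Section~5]{Lepetit}.
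\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
F(z)&f_1,\dots,f_\mu&\beta&\text{Theorem~\ref{th:main}}&\text{\cite{Lepetit}}\\\hline
1/(1-z)&1&0&1+\log2&4.693\\
1/(1-z)&1&1/2&2+\log2&28.01\\
{}_2F_1(1/3,2/11;1/6;z)&1/3,\ 2/11&1/7&231+\log2&2443\\
(1-6z+z^2)^{-1/2}&1&3/5&5+\log2&3164\\
\log(1-z)^2&0,0,0&1/12&12+\log2&1912\\
\sum_k\sum_j\binom kj^2\binom{k+j}j^2z^k&1,1,1&2/3&3+\log2&209532
\end{array}
\]
The first line recovers the constant of Rivoal and Marcovecchio for the
polylogarithms. By Theorem~\ref{th:outside}, the same constants are valid in any
star-shaped domain of holomorphy of $F$. For the generating series of the Ap\'ery
numbers in the last line, one may take
$\Omega=\C\setminus[(\sqrt2-1)^4,+\infty)$.

\bigskip
\noindent\emph{Keywords}: $G$-functions, $G$-operators, linear independence,
reduction of poles.

\medskip
\noindent\emph{2020 Mathematics Subject Classification}: Primary 11J72, 11J91;
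Secondary 34M03, 34M35.

\end{document}
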